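\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\g{\gamma}
\def\G{\Gamma}
\def\p{\partial}
\def\D{\Delta}
\def\L{\Lambda}
\def\Op{\mathcal{H}}
\def\Odr{\mathcal{O}}
\def\Ho{\mathring{W}_2^1}
\def\q{\mathfrak{q}}
\def\ph{\widehat{\phi}}
\def\RR{\mathbb{R}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\allowdisplaybreaks

\title{\textbf{Planar waveguide with ``twisted'' boundary conditions:\\ a short proof of the theorems on the discrete spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorems of Borisov and Cardone on a strip with ``twisted'' Dirichlet and Neumann conditions. They describe the discrete spectrum, characterize the critical lengths, and represent the eigenvalues emerging from the threshold by convergent series. The proof uses one quadratic form on a fixed rectangle and the observation that a bounded solution keeps its sign in each outlet. No continuation of the resolvent is needed. We also correct the formula for the second coefficient of the series.
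\end{abstract}

\section{Introduction}

A straight quantum waveguide can acquire bound states when the Dirichlet condition is replaced by the Neumann one on a part of its boundary, see \cite{BGRS}, \cite{ESTV}. As such a ``window'' grows, new eigenvalues detach from the essential spectrum. For one finite window this process was analyzed in \cite{BEG}, \cite{B}, where the leading terms in the asymptotics of the emerging eigenvalues were found.

Dittrich and K\v{r}\'{\i}\v{z} \cite{DK} introduced a model in which the Dirichlet condition is imposed on two half-lines on opposite sides of a strip, so that the Neumann parts overlap along a segment of length $2\ell$. They showed that bound states exist only when $\ell$ exceeds a positive critical value. Hardy inequalities and the absolute continuity of the spectrum for such strips were studied in \cite{KK}, \cite{BDK}. The detailed description of the discrete spectrum is due to Borisov and Cardone \cite{BC}. They found an infinite sequence of critical lengths, characterized them by bounded solutions at the threshold, and expanded the emerging eigenvalues in convergent series. The same authors treated the limit of small width in \cite{BC2}.

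The only proof of these results known to us is the original one. It continues the resolvent through the threshold by a parametrix construction, excludes decaying and multiple threshold solutions by special integral identities, finds the pole of the continuation, and applies the version of the Birman--Schwinger principle from \cite{G}. Several of its steps are taken over from \cite{BEG}, \cite{B}. In the present paper we prove both main theorems of \cite{BC} without these tools and without using any result of the papers just mentioned.

The argument has three steps. First, we eliminate the two outlets by separation of variables and rescale the remaining rectangle. This gives an explicit form on a fixed space, monotone and holomorphic in $\ell$ and in $\mu=\sqrt{E_1-\lambda}$, where $E_1$ is the threshold and $\lambda$ is the spectral parameter. The value $\mu=0$ is a regular point of this form. Second, one test function shows that a bounded solution does not change sign in an outlet. This yields at once the simplicity of the eigenvalues, the uniqueness of the threshold solution and the fact that it does not decay. Third, the implicit function theorem gives the holomorphy, below the threshold and at it alike. The first two coefficients of the series are then read off from a single identity, (\ref{HF}) below.

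Most of the ingredients have a history. Replacing outlets by Dirichlet-to-Neumann operators is standard, see \cite{LM}; the closest earlier use, with a scalar equation for the eigenvalues of a problem in a bounded domain, is in \cite{DNG}. Threshold solutions were related to eigenvalues of truncated waveguides in \cite{P}, \cite{BN}. The parameter $\mu$ and the implicit function theorem are familiar from the theory of coupling constant thresholds \cite{KS}. Our test function is the truncation used in Courant's nodal theorem, and (\ref{HF}) is a Hellmann--Feynman formula. The bracketing estimates in Section~\ref{sec4} follow \cite{DK}, \cite{BC}. Our contribution is the sign property, Lemma~\ref{sign}, and the resulting short route to the theorems.

The results are stated in Section~\ref{sec2}. Section~\ref{sec3} contains the reduction and the sign property. The general structure of the spectrum is established in Section~\ref{sec4}, and the emerging eigenvalues are treated in Section~\ref{sec5}.

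\section{Formulation of the problem and the main results}\label{sec2}

We work in the strip $\Pi:=\RR\times(0,d)$, write $\p_i:=\p/\p x_i$, and put
\[
\Pi_a:=\Pi\cap\{|x_1|<a\},\qquad \Pi_a^\pm:=\Pi\cap\{\pm x_1>a\}.
\]
For $\ell>0$ let
\[
\g_\ell:=\{x_1>\ell,\ x_2=0\}\cup\{x_1<-\ell,\ x_2=d\},\qquad \G_\ell:=\p\Pi\setminus\overline{\g_\ell}.
\]
The operator $\Op_\ell$ in $L_2(\Pi)$ is generated by the form $\|\nabla u\|^2$ on the space $\Ho(\Pi,\g_\ell)$ of $W_2^1$-functions vanishing on $\g_\ell$. All our problems have real coefficients, so we consider real functions. The transversal eigenvalues and modes in the outlets $\Pi_\ell^\pm$ are
\[
E_m:=\frac{\pi^2}{d^2}\Big(m-\frac12\Big)^2,\qquad
\chi_m(x):=\sqrt{\frac2d}
\begin{cases}\sin\sqrt{E_m}\,x_2,& x_1>0,\\ \sin\sqrt{E_m}\,(d-x_2),& x_1<0,\end{cases}
\qquad m\ge1.
\]
A function $f$ has \emph{parity} $\wp=\pm1$ if $f(-x_1,d-x_2)=\wp f(x)$. We set $\wp_n:=(-1)^{n-1}$.

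The comparison operator $\Op^*_\ell$ is defined in the same way, with $\g_\ell$ replaced by $\{|x_1|>\ell,\ x_2=0\}$. Its $m$-th eigenvalue below $E_1$ is denoted by $\L_m^*(\ell)$, and $\L_m^*(\ell):=E_1$ if there is no such eigenvalue. Its critical lengths are $\ell_m^*:=\inf\{\ell:\L_m^*(\ell)<E_1\}$. The symbols $\sigma_e$, $\sigma_d$ stand for the essential and discrete spectra, and $[\,\cdot\,]$ for the integer part.

The first theorem is \cite[Th. 2.2]{BC}.

\begin{theorem}\label{th1}
The following statements hold.
\begin{enumerate}
\item $\sigma_e(\Op_\ell)=[E_1,+\infty)$.
\item There are critical values $0<\ell_1<\ell_2<\ldots$, $\ell_n\to+\infty$, such that $\sigma_d(\Op_\ell)$ is empty for $\ell\le\ell_1$ and consists of $n$ simple eigenvalues $\L_1(\ell)<\ldots<\L_n(\ell)$ for $\ell\in(\ell_n,\ell_{n+1}]$. Moreover,
\begin{equation}\label{est1}
\tfrac12\ell^*_{2m-1}\le\ell_m\le\tfrac12\ell^*_{2m}.
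\end{equation}
\item The function $\L_m$ is real-holomorphic and strictly decreasing on $(\ell_m,+\infty)$, the associated eigenfunction has parity $\wp_m$, and
\begin{gather}
\L^*_{2m-1}(2\ell)\le\L_m(\ell)\le\L^*_{2m}(2\ell),\label{est2}\\
\Big[\frac{\#\sigma_d(\Op^*_{2\ell})}{2}\Big]\le\#\sigma_d(\Op_\ell)\le\Big[\frac{\#\sigma_d(\Op^*_{2\ell})}{2}\Big]+1.\label{est3}
\end{gather}
\end{enumerate}
\end{theorem}

For $\mu\ge0$ consider the problem
\begin{equation}\label{P}
-\D\psi=(E_1-\mu^2)\psi\ \ \text{in }\Pi,\qquad \psi=0\ \ \text{on }\g_\ell,\qquad \p_2\psi=0\ \ \text{on }\G_\ell.
\end{equation}
By a \emph{solution} we mean a function which lies in $W_2^1(\Pi_a)$ for all $a$, vanishes on $\g_\ell$, and satisfies
\begin{equation}\label{weak}
(\nabla\psi,\nabla v)_{L_2(\Pi)}=(E_1-\mu^2)(\psi,v)_{L_2(\Pi)}
\end{equation}
for all $v\in\Ho(\Pi,\g_\ell)$ with bounded support. We let $\kappa:=\sqrt{E_2-E_1}=\sqrt2\,\pi/d$. The second theorem is \cite[Th. 2.3]{BC}, with the corrections listed after it.

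\begin{theorem}\label{th2}
Near the threshold the spectrum behaves as follows.
\begin{enumerate}
\item The length $\ell$ is critical if and only if the problem (\ref{P}) with $\mu=0$ has a bounded solution such that
\begin{equation}\label{asy}
\psi(x)=\chi_1(x)+\Odr(e^{-\kappa x_1}),\qquad x_1\to+\infty.
\end{equation}
For $\ell=\ell_n$ this solution, denoted by $\phi_n$, is unique and has parity $\wp_n$.
\item For small $\e:=\ell-\ell_n>0$ we have $\L_n(\ell)=E_1-\mu_n^2(\e)$, where the series
\[
\mu_n(\e)=\sum_{j=1}^\infty\mu_j^{(n)}\e^j
\]
has real coefficients and converges in a neighborhood of zero. Here
\begin{align}
\mu_1^{(n)}={}&\frac1{\ell_n}\int_\Pi|\p_1\phi_n|^2\,dx>0,\label{mu1}\\
\mu_2^{(n)}={}&-\frac{(\mu_1^{(n)})^2}{2}\Big(\|\phi_n\|^2_{L_2(\Pi_{\ell_n})}+\|\phi_n-\chi_1\|^2_{L_2(\Pi^+_{\ell_n})}+\|\phi_n-\wp_n\chi_1\|^2_{L_2(\Pi^-_{\ell_n})}\Big)\nonumber\\
&+\frac1{\ell_n}\int_0^d\Big(\int_\RR\p_1\phi_n\,\p_1\ph_n\,dx_1\Big)dx_2,\label{mu2}
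\end{align}
and all the coefficients are determined by the recurrence (\ref{rec1}), (\ref{rec2}). The function $\ph_n$ is the unique function of parity $\wp_n$, smooth in $\overline\Pi\setminus\{(\ell_n,0),(-\ell_n,d)\}$, which satisfies there the equation and the boundary conditions (\ref{P}) with $\ell=\ell_n$, $\mu=0$, and
\begin{equation}\label{hat}
\begin{aligned}
&\ph_n(x)=-\mu_1^{(n)}(x_1-\ell_n)\chi_1(x)+\Odr(e^{-\kappa x_1}),&&x_1\to+\infty,\\
&\ph_n(x)=\big(\mu_1^{(n)}/\pi\big)^{1/2}r^{-1/2}\sin\tfrac\theta2+\Odr(r^{1/2}),&&r\to0,
\end{aligned}
\end{equation}
$(r,\theta)$ being the polar coordinates with center $(\ell_n,0)$.
\end{enumerate}
\end{theorem}

This statement differs from the one printed in the arXiv version of \cite{BC} in the following points.
\begin{itemize}
\item The decay rate is printed there as $\sqrt8\,\pi/d$. The rate given by separation of variables, and used in \cite[Sec. 4]{BC}, is $\kappa$.
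\item The squares of the last two norms in (\ref{mu2}) are missing there.
\item The coefficient of $r^{-1/2}$ is printed with an extra factor $2$. The value in (\ref{hat}) is the one used in \cite[Sec. 5]{BC}, and it is forced by the Green formula in the proof of Lemma~\ref{lmhat}.
\item In \cite{BC} the auxiliary function behaves as $-\mu_1^{(n)}x_1\chi_1$, that is, it equals $\ph_n-\ell_n\mu_1^{(n)}\phi_n$. With this normalization the term $\ell_n(\mu_1^{(n)})^2$, absent in \cite{BC}, must be added to (\ref{mu2}). The last integral in (\ref{mu2}) is not absolutely convergent, so we have specified the order of integration.
\end{itemize}
Our recurrence produces the same Taylor coefficients as the one in \cite{BC} is designed to, but it is written in other variables and involves no cut-off function.

\section{Reduction to a rectangle and sign of the solutions}\label{sec3}

We first recall the local behavior of solutions. By reflection, they are smooth up to the boundary away from the points $(\ell,0)$ and $(-\ell,d)$. Suppose that $f$ satisfies the equation and the boundary conditions (\ref{P}) in a punctured neighborhood of $(\ell,0)$. Its Fourier coefficients with respect to $\sin(j+\frac12)\theta$, $j\ge0$, solve Bessel equations. If $f$ is either bounded or in $W_2^1$ near this point, then only the regular Bessel solutions occur, and
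\begin{equation}\label{corner}
f=\alpha r^{1/2}\sin\tfrac\theta2+\Odr(r^{3/2}),\qquad r\to0,
\end{equation}
where the expansion may be differentiated. The other point is symmetric. In particular, every solution is continuous in $\overline\Pi$.

Let $Q:=(-1,1)\times(0,d)$. Norms and scalar products without subscripts are from now on those of $L_2(Q)$. For $u\in W_2^1(Q)$ put
\[
u_m^\pm:=\int_0^du(\pm1,y_2)\chi_m(\pm1,y_2)\,dy_2,
\]
and let $V$ be the Hilbert space of those $u$ for which
\[
\|u\|_V^2:=\|u\|^2_{W_2^1(Q)}+\sum_\pm\sum_{m=1}^\infty m|u_m^\pm|^2<\infty.
\]
With $k_1(\mu):=\mu$ and $k_m(\mu):=\sqrt{E_m-E_1+\mu^2}$, $m\ge2$, we define on $V$ the form
\begin{equation}\label{q}
\q_{\ell,\mu}(u,v):=\frac{(\p_1u,\p_1v)}{\ell^2}+(\p_2u,\p_2v)-(E_1-\mu^2)(u,v)+\frac1\ell\sum_\pm\sum_{m=1}^\infty k_m(\mu)u_m^\pm v_m^\pm,
\end{equation}
and write $\q[u]:=\q(u,u)$. The functions $k_m(\mu)/m$ are holomorphic and bounded uniformly in $m$ in a complex neighborhood of any $\mu\ge0$. Hence $\q_{\ell,\mu}$ is a bounded form on $V$ which is holomorphic in $(\ell,\mu)$ near each point with $\ell>0$, $\mu\ge0$. At such points $\q_{\ell,\mu}[u]+(E_1+1)\|u\|^2$ is equivalent to $\|u\|_V^2$.

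The space $V$ is compactly embedded in $L_2(Q)$. It is the sum of the subspaces $V_\wp$ of functions of parity $\wp=\pm1$. On $V_\wp$ we have $u_m^-=\wp u_m^+$, and the two subspaces are orthogonal both in $L_2(Q)$ and with respect to $\q_{\ell,\mu}$.

\begin{lemma}\label{red}
Let $\mu\ge0$. The formula $u(y)=\psi(\ell y_1,y_2)$ is a bijection between the bounded solutions of (\ref{P}) and the functions $u\in V$ with $\q_{\ell,\mu}(u,\cdot)=0$. In the outlets
\begin{equation}\label{ext}
\psi(x)=\sum_{m=1}^\infty u_m^\pm e^{-k_m(\mu)(|x_1|-\ell)}\chi_m(x),\qquad x\in\Pi_\ell^\pm.
\end{equation}
For $\mu>0$ the nontrivial bounded solutions are exactly the eigenfunctions of $\Op_\ell$ with the eigenvalue $E_1-\mu^2$.
\end{lemma}

\begin{proof}
Let $v\in\Ho(\Pi,\g_\ell)$ have Fourier coefficients $v_m(x_1)$ with respect to $\chi_m$ in $\Pi_\ell^+$. Then
\[
\|\nabla v\|^2_{L_2(\Pi_\ell^+)}=\sum_m\int_\ell^\infty\big(|v_m'|^2+E_m|v_m|^2\big)\,dx_1\ge\sum_m\sqrt{E_m}\,|v_m(\ell)|^2,
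\]
with equality if each $v_m$ is a multiple of $e^{-\sqrt{E_m}x_1}$. The same holds in $\Pi_\ell^-$. Using a cut-off at infinity, we see that $V$ is precisely the set of rescaled restrictions to $\Pi_\ell$ of the test functions in (\ref{weak}).

The Fourier coefficients of a solution satisfy $f''=k_m^2f$ in the outlets. So a solution which is bounded or square integrable has the form (\ref{ext}) with $u\in V$. Conversely, (\ref{ext}) extends any $u\in V$ to a function which lies in each $W_2^1(\Pi_a)$, vanishes on $\g_\ell$ and is bounded at infinity; for $\mu>0$ it lies in $W_2^1(\Pi)$. For such $\psi$, integration by parts in each mode gives
\[
\int_{\Pi_\ell^\pm}\big(\nabla\psi\cdot\nabla v-(E_1-\mu^2)\psi v\big)\,dx=\sum_mk_m(\mu)u_m^\pm v_m(\pm\ell).
\]
Thus (\ref{weak}), divided by $\ell$, is the equation $\q_{\ell,\mu}(u,\cdot)=0$.
\end{proof}

The next lemma is the key one.

\begin{lemma}\label{sign}
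Let $\mu\ge0$, and let $\psi$ be a nontrivial bounded solution of (\ref{P}). Then $\psi$ does not change sign in $\Pi_\ell^+$, and $u_1^+\ne0$. Consequently, the space of bounded solutions is at most one-dimensional.
\end{lemma}

\begin{proof}
Let $c$ be the largest $t\le\ell$ for which $\psi(t,\cdot)$ does not change sign, and $c:=-\infty$ if there is no such $t$. If $c$ is finite, we may assume that $\psi(c,\cdot)\le0$, and we put $v:=\max\{\psi,0\}$ for $x_1>c$ and $v:=0$ for $x_1\le c$. If $c=-\infty$, we put $v:=\psi$.

In both cases $v$ lies in each $W_2^1(\Pi_a)$ and vanishes on $\g_\ell$, and $\nabla\psi\cdot\nabla v=|\nabla v|^2$, $\psi v=v^2$. Moreover, $v$ has a zero on every cross-section: for $x_1\le\ell$ by the choice of $c$, and for $x_1>\ell$ by the Dirichlet condition. The lowest Dirichlet--Neumann eigenvalue of an interval of length at most $d$ is at least $E_1$. Applying this on both sides of the zero, we get
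\[
\int_0^d|\p_2v|^2\,dx_2\ge E_1\int_0^dv^2\,dx_2\qquad\text{for almost all }x_1.
\]
Let $\eta_R(x_1)$ equal $1$ for $|x_1|\le R$, vanish for $|x_1|\ge R+1$, and be linear in between. Testing (\ref{weak}) with $\eta_Rv$ gives
\[
\int_\Pi\eta_R|\p_1v|^2\,dx\le\int_\Pi\eta_R\big(|\nabla v|^2-(E_1-\mu^2)v^2\big)\,dx=-\int_\Pi\eta_R'\,v\,\p_1\psi\,dx.
\]
The right-hand side tends to zero as $R\to\infty$, since $v$ is bounded and, by (\ref{ext}), $\p_1\psi$ decays exponentially even for $\mu=0$. Hence $\p_1v=0$.

If $c=-\infty$, then $\psi$ depends only on $x_2$ and solves an ordinary differential equation with $\psi=\p_2\psi=0$ at $x_2=0$. This is impossible for $\psi\not\equiv0$. So $c$ is finite and $v=0$, that is, $\psi\le0$ for $x_1\ge c$.

Since $\chi_1>0$ in $\Pi$, the equality $u_1^+=0$ would now force $\psi(\ell,\cdot)=0$. Then $\psi$ would vanish in $\Pi_\ell^+$ by (\ref{ext}), and in $\Pi$ by analyticity. Thus the functional $\psi\mapsto u_1^+$ is injective on bounded solutions.
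\end{proof}

The twist of the boundary conditions also gives the following inequality.

\begin{lemma}\label{poin}
There is a constant $C$ such that for all $u\in V$
\[
\|u\|^2\le C\delta^2,\qquad\text{where}\quad\delta^2:=\|\p_1u\|^2+\sum_\pm\sum_{m\ge2}|u_m^\pm|^2.
\]
\end{lemma}

\begin{proof}
In $L_2(0,d)$, every section $u(y_1,\cdot)$ lies within $\sqrt2\,\delta$ of $u(\pm1,\cdot)$, and hence within $3\delta$ of both $u_1^+\chi_1(1,\cdot)$ and $u_1^-\chi_1(-1,\cdot)$. The functions $\chi_1(\pm1,\cdot)$ are a sine and a cosine, so they are linearly independent. Therefore $|u_1^\pm|\le C\delta$, and the claim follows.
\end{proof}

\section{Essential spectrum, existence and holomorphy of the eigenvalues}\label{sec4}

Here we prove Theorem~\ref{th1}, using the min-max principle and Dirichlet--Neumann bracketing \cite[Secs. XIII.1, XIII.15]{RS}.

Neumann cuts at $x_1=\pm\ell$ split $\Op_\ell$ into an operator with compact resolvent and two operators bounded below by $E_1$. Hence the spectrum below $E_1$ is discrete. For $k\ge0$ and $0\ne\eta\in C_0^\infty(1,2)$, the normalized functions $\eta(x_1/j)\cos(kx_1)\chi_1(x)$, $j\to\infty$, form a Weyl sequence for $E_1+k^2$. This proves item~1. The same argument applies to $\Op_\ell^*$ and to its even and odd parts in $x_1$.

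Let $\nu_n(\ell,\mu)$ be the $\lceil n/2\rceil$-th eigenvalue, in $L_2(Q)$, of the form $\q_{\ell,\mu}$ restricted to $V_{\wp_n}$. These numbers exhaust the eigenvalues of $\q_{\ell,\mu}$. By Lemma~\ref{red}, the problem (\ref{P}) has a nontrivial bounded solution if and only if $\nu_n(\ell,\mu)=0$ for some $n$, and then it has one of parity $\wp_n$.

\begin{lemma}\label{nu}
For $\ell>0$, $\mu\ge0$ the function $\nu_n$ is continuous, strictly decreasing in $\ell$ and strictly increasing in $\mu$. It satisfies $\nu_n(\ell,0)\to+\infty$ as $\ell\to0$, and
\begin{equation}\label{br}
\min\Big\{\frac{\pi^2(n-1)^2}{4\ell^2},\,4E_1\Big\}\le\nu_n(\ell,\mu)+E_1-\mu^2\le\frac{\pi^2n^2}{4\ell^2}.
\end{equation}
\end{lemma}

\begin{proof}
Continuity and monotonicity in $\mu$ follow from (\ref{q}) and the min-max principle. By Lemma~\ref{poin}, for $\ell<\ell'$ we have $\q_{\ell,\mu}[u]-\q_{\ell',\mu}[u]\ge c(\ell,\ell')\|u\|^2$ with $c(\ell,\ell')>0$. By the same lemma, $\q_{\ell,0}[u]\ge(c/\ell-E_1)\|u\|^2$ for $\ell\le1$, with a fixed $c>0$. This gives the monotonicity in $\ell$ and the limit.

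For the upper bound in (\ref{br}), use the span of $\sin\frac{\pi j(y_1+1)}{2}$, $j=n,n-2,\ldots\ge1$. It lies in $V_{\wp_n}$, and the last sum in (\ref{q}) vanishes on it. For the lower bound, drop this sum and enlarge $V$ to $W_2^1(Q)$. The eigenvalues of $\ell^{-2}\|\p_1u\|^2+\|\p_2u\|^2$ on $W_2^1(Q)$ that lie below $\pi^2/d^2=4E_1$ have the form $\pi^2j^2/(4\ell^2)$, $j\ge0$. Their eigenfunctions $\cos\frac{\pi j(y_1+1)}{2}$ have parity $(-1)^j$.
\end{proof}

By this lemma, $\nu_n(\cdot,0)$ has exactly one zero $\ell_n>0$. The equation $\nu_n(\ell,\mu)=0$ has no root $\mu\ge0$ for $\ell<\ell_n$. It has exactly one for $\ell\ge\ell_n$, and this root vanishes at $\ell_n$ and strictly increases with $\ell$. We put $\L_n(\ell):=E_1-\mu^2$, where $\mu$ is the root.

By Lemma~\ref{red}, $\sigma_d(\Op_\ell)$ consists of the numbers $\L_n(\ell)$ with $\ell_n<\ell$. They are simple eigenvalues by Lemma~\ref{sign}, and the eigenfunctions have parity $\wp_n$. From (\ref{br}) we get
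\[
\ell_n\le nd\le\ell_{n+1},\qquad\L_n(\ell)\le\frac{\pi^2n^2}{4\ell^2}\le\L_{n+1}(\ell)\quad\text{for }\ell>\ell_{n+1}.
\]
If $\ell_n=\ell_{n+1}$ or $\L_n(\ell)=\L_{n+1}(\ell)$, then one problem (\ref{P}) has nontrivial bounded solutions of both parities, contrary to Lemma~\ref{sign}. So both sequences are strictly increasing. It remains to prove the estimates and the holomorphy.

\begin{lemma}
The estimates (\ref{est1}), (\ref{est2}), (\ref{est3}) hold.
\end{lemma}

\begin{proof}
Let $\lambda_n\le E_1$ be the $\lceil n/2\rceil$-th min-max value of $\Op_\ell^*$ on the functions with $f(-x_1,x_2)=\wp_nf(x)$. Dirichlet and Neumann cuts at $x_1=\pm\ell$ give, as in (\ref{br}),
\[
\lambda_n\le\min\{\pi^2n^2/(4\ell^2),E_1\}\le\lambda_{n+1}.
\]
Hence $\lambda_n=\L_n^*(\ell)$. In other words, $\L^*_{2m-1}$ and $\L_{2m}^*$ are the $m$-th min-max values of the even and the odd part of $\Op^*_\ell$.

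Now cut $\Op_\ell$ at $x_1=\ell$ by the Neumann or the Dirichlet condition. The right piece is bounded below by $E_1$. The map $x\mapsto(\ell-x_1,d-x_2)$ turns the left piece into the even or the odd part of $\Op_{2\ell}^*$, respectively. This proves (\ref{est2}) for all $m$ and $\ell$, if we set $\L_m(\ell):=E_1$ for $\ell\le\ell_m$. In particular,
\[
\L_{2m}^*(2\ell)<E_1\quad\Longrightarrow\quad\ell>\ell_m\quad\Longrightarrow\quad\L^*_{2m-1}(2\ell)<E_1.
\]
Taking infima over $\ell$ gives (\ref{est1}), and counting the indices $m$ gives (\ref{est3}).
\end{proof}

We shall use the analytic implicit function theorem \cite[\S15]{De}. It states that if $F(\ell,z)$ is a real-holomorphic map between Banach spaces, $F(\ell_0,z_0)=0$ and $\p_zF(\ell_0,z_0)$ is boundedly invertible, then near $(\ell_0,z_0)$ the zeros of $F$ form the graph of a real-holomorphic function $z(\ell)$. The following lemma completes the proof of Theorem~\ref{th1}. Note that it includes the point $\ell_0=\ell_n$.

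\begin{lemma}\label{hol}
Let $\ell_0\ge\ell_n$. In a neighborhood of $\ell_0$ there are real-holomorphic functions $\mu=\mu(\ell)\in\RR$ and $u=u(\ell)\in V_{\wp_n}$ such that
\begin{equation}\label{sys}
\q_{\ell,\mu}(u,\cdot)=0,\qquad u_1^+=1,
\end{equation}
and $\mu(\ell)=\sqrt{E_1-\L_n(\ell)}$ for $\ell\ge\ell_n$. They satisfy
\begin{equation}\label{HF}
\ell\,\mu'\,(1+\mu N)=D+\mu,
\end{equation}
where
\[
N:=\ell\|u\|^2+\sum_{m\ge2}\frac{|u_m^+|^2}{k_m(\mu)},\qquad D:=\frac{\|\p_1u\|^2}{\ell}+\sum_{m\ge2}k_m(\mu)|u_m^+|^2>0.
\]
\end{lemma}

\begin{proof}
For $u\in V_{\wp_n}$ with $u_1^+=1$ we have $D>0$ by Lemma~\ref{poin}, and (\ref{q}) gives
\begin{equation}\label{der}
(\p_\mu\q_{\ell,\mu})[u]=\frac2\ell(1+\mu N),\qquad(\p_\ell\q_{\ell,\mu})[u]=-\frac2{\ell^2}(D+\mu).
\end{equation}
Let $\mu_0\ge0$ be the root of $\nu_n(\ell_0,\cdot)$, and let $A$, $B$ be the bounded self-adjoint operators in $V_{\wp_n}$ representing $\q$ and $\p_\mu\q$ at $(\ell_0,\mu_0)$. The operator $A$ is the sum of an invertible and a compact one. By Lemma~\ref{sign} its kernel is spanned by a vector $u_0$ with $(u_0)_1^+=1$, so its range is $u_0^\perp$. By (\ref{der}), $(Bu_0,u_0)_V>0$, so $Bu_0$ is not in this range. Therefore the linearization of (\ref{sys}) in $(u,\mu)$,
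\begin{equation}\label{lin}
(U,t)\mapsto(AU+tBu_0,\ U_1^+),
\end{equation}
is an isomorphism of $V_{\wp_n}\times\RR$. The implicit function theorem yields $u(\ell)$ and $\mu(\ell)$.

We differentiate the first equation in (\ref{sys}) in $\ell$ and evaluate it at $u$. Since $\q(u',u)=0$, we obtain $\mu'(\p_\mu\q)[u]+(\p_\ell\q)[u]=0$, which is (\ref{HF}). In particular $\mu'(\ell_0)>0$, so $\mu(\ell)\ge0$ for $\ell\ge\ell_n$ near $\ell_0$. Zero is a simple eigenvalue of $\q_{\ell_0,\mu_0}$ on $V_{\wp_n}$. By continuity, $\nu_n$ is the only eigenvalue on this space that can vanish near $(\ell_0,\mu_0)$. Hence $\nu_n(\ell,\mu(\ell))=0$ for these $\ell$.
\end{proof}

\section{Emerging eigenvalues}\label{sec5}

In this section we prove Theorem~\ref{th2}. We have seen that the problem (\ref{P}) with $\mu=0$ has a nontrivial bounded solution exactly when $\ell$ is one of the $\ell_n$, and then it has one of parity $\wp_n$. By Lemma~\ref{sign} this solution is unique up to a factor and can be normalized by $u_1^+=1$. By (\ref{ext}) this normalization is the same as (\ref{asy}). Item~1 is proved.

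We fix $n$ and write $\ell_*$, $\phi$, $\mu_j$ for $\ell_n$, $\phi_n$, $\mu_j^{(n)}$. Lemma~\ref{hol} with $\ell_0=\ell_*$ gives the convergent series
\[
\mu_n(\e):=\mu(\ell_*+\e)=\sum_{j\ge1}\mu_j\e^j,\qquad u(\ell_*+\e)=\sum_{j\ge0}U_j\e^j,
\]
where $U_0(y)=\phi(\ell_*y_1,y_2)$ and $(U_j)_1^\pm=0$ for $j\ge1$.

To find the coefficients, let $\q^{(p)}$ be the coefficient of $\e^p$ in the form (\ref{q}) taken at $\ell=\ell_*+\e$, $\mu=\mu_1\e+\ldots+\mu_{p-1}\e^{p-1}$. Explicitly,
\[
\q^{(p)}(u,v)=\frac{(-1)^p(p+1)}{\ell_*^{p+2}}(\p_1u,\p_1v)+\sum_{i=1}^{p-1}\mu_i\mu_{p-i}\,(u,v)+\sum_\pm\sum_{m\ge1}K_{m,p}\,u_m^\pm v_m^\pm,
\]
where $K_{m,p}$ is the coefficient of $\e^p$ in $k_m(\mu_1\e+\ldots+\mu_{p-1}\e^{p-1})/(\ell_*+\e)$. Restoring the full series for $\mu$ adds only $\mu_p\ell_*^{-1}\sum_\pm u_1^\pm v_1^\pm$ to $\q^{(p)}$. So the terms of order $\e^j$, $j\ge1$, in (\ref{sys}) are
\begin{equation}\label{rec1}
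\q_{\ell_*,0}(U_j,v)+\frac{2\mu_j}{\ell_*}v_1^+=-\sum_{p=1}^j\q^{(p)}(U_{j-p},v)\quad\text{for all }v\in V_{\wp_n},\qquad(U_j)_1^+=0.
\end{equation}
The right-hand side contains only coefficients of lower order. Since (\ref{lin}) is invertible, (\ref{rec1}) determines $U_j$ and $\mu_j$ uniquely. The choice $v=U_0$ gives
\begin{equation}\label{rec2}
\mu_j=-\frac{\ell_*}2\sum_{p=1}^j\q^{(p)}(U_{j-p},U_0).
\end{equation}

The closed formulas for $\mu_1$ and $\mu_2$ come from (\ref{HF}). Let $\psi$ be the function corresponding to $u(\ell)$ by (\ref{ext}). Then $N$ and $D$ are the squared $L_2(\Pi)$-norms of $\psi$ and $\p_1\psi$, with the term $m=1$ omitted in the outlets. In particular, $D(\ell_*)=\|\p_1\phi\|^2_{L_2(\Pi)}$, and $N(\ell_*)$ is the sum of the three squared norms in (\ref{mu2}). The identity (\ref{HF}) and its derivative at $\ell=\ell_*$ read
\begin{equation}\label{two}
\ell_*\mu_1=D(\ell_*),\qquad2\ell_*\mu_2+\ell_*\mu_1^2N(\ell_*)=D'(\ell_*).
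\end{equation}
The first equality is (\ref{mu1}). The second is (\ref{mu2}), in view of our last lemma.

\begin{lemma}\label{lmhat}
The function $\ph=\ph_n$ described in Theorem~\ref{th2} exists and is unique, and
\[
D'(\ell_*)=2\int_0^d\Big(\int_\RR\p_1\phi\,\p_1\ph\,dx_1\Big)dx_2.
\]
\end{lemma}

\begin{proof}
Put $\Psi_\e(x):=\psi(\ell x_1/\ell_*,x_2)$, $\ell=\ell_*+\e$. This function equals $u(x_1/\ell_*,x_2)$ in $\Pi_{\ell_*}$, and
\begin{equation}\label{Psi}
\Psi_\e=\sum_{m\ge1}u_m^\pm(\ell)\exp\Big(-\frac{\ell\,k_m(\mu(\ell))}{\ell_*}(|x_1|-\ell_*)\Big)\chi_m\quad\text{in }\Pi^\pm_{\ell_*}.
\end{equation}
For small complex $\e$ and $m\ge2$, both the modulus and the real part of $\ell k_m$ are comparable to $m$. So the terms with $m\ge2$ are holomorphic in $\e$ and mutually orthogonal in $W_2^1(\Pi^\pm_{\ell_*})$, with squared norms at most $Cm|u_m^\pm|^2$. Their sum is therefore holomorphic in this space, and $\Psi_\e$ is holomorphic in each $W_2^1(\Pi_a)$. We define
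\[
w:=\p_\e\Psi_\e\big|_{\e=0},\qquad\ph:=w-\ell_*^{-1}x_1\p_1\phi.
\]
Both functions have parity $\wp_n$.

\emph{The formula for $D'$.} We have $D=(\ell_*/\ell)\|\p_1\Psi_\e\|^2_{L_2(\Pi)}$, with the term $m=1$ omitted in the outlets. There $\p_1\phi$ is orthogonal to $\chi_1$ on each cross-section, so
\[
D'(\ell_*)=-\ell_*^{-1}\|\p_1\phi\|^2_{L_2(\Pi)}+2\int_\Pi\p_1\phi\,\p_1w\,dx.
\]
The last integral converges absolutely. For each $x_2\in(0,d)$, integration by parts gives $2\int_\RR\p_1\phi\,\p_1(x_1\p_1\phi)\,dx_1=\int_\RR|\p_1\phi|^2dx_1$. Substituting $w=\ph+\ell_*^{-1}x_1\p_1\phi$, we obtain the claimed formula.

\emph{The problem for $\ph$.} The function $\Psi_\e$ is a weak solution of
\[
(\ell_*/\ell)^2\p_1^2\Psi_\e+\p_2^2\Psi_\e+(E_1-\mu^2)\Psi_\e=0
\]
with the boundary conditions on $\g_{\ell_*}$ and $\G_{\ell_*}$. Differentiating in $\e$, we find that $w$ satisfies the same conditions and
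\[
(\D+E_1)w=2\ell_*^{-1}\p_1^2\phi=(\D+E_1)(\ell_*^{-1}x_1\p_1\phi).
\]
Thus $\ph$ satisfies the required equation and boundary conditions away from $(\ell_*,0)$ and $(-\ell_*,d)$. By (\ref{Psi}), in $\Pi^+_{\ell_*}$
\[
\ph=-\mu_1(x_1-\ell_*)\chi_1+\sum_{m\ge2}\big((U_1)_m^++k_m(0)(U_0)_m^+\big)e^{-k_m(0)(x_1-\ell_*)}\chi_m,
\]
which gives the first line of (\ref{hat}).

Let $\alpha$ be the coefficient in (\ref{corner}) for $\phi$. Lemma~\ref{sign} and (\ref{asy}) show that $\phi\ge0$ in $\Pi^+_{\ell_*}$, so $\alpha\ge0$. The function $\ph+\p_1\phi=w-\ell_*^{-1}(x_1-\ell_*)\p_1\phi$ lies in $W_2^1$ near $(\ell_*,0)$, so (\ref{corner}) applies to it as well. Hence
\[
\ph=-\p_1\phi+\Odr(r^{1/2})=\tfrac\alpha2r^{-1/2}\sin\tfrac\theta2+\Odr(r^{1/2}),
\]
and this expansion may be differentiated. We apply the Green formula to $\phi$ and $\ph$ in $\Pi_R$ with two small half-discs around $(\ell_*,0)$ and $(-\ell_*,d)$ removed. In the limit, each end of the strip contributes $-\mu_1$ and each half-circle contributes $\frac{\alpha^2}2\int_0^\pi\sin^2\frac\theta2\,d\theta=\frac{\pi\alpha^2}4$. Therefore $\alpha/2=(\mu_1/\pi)^{1/2}$, which gives the second line of (\ref{hat}).

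\emph{Uniqueness.} The difference of two such functions is bounded. By (\ref{corner}) it is a solution of (\ref{P}) with $\mu=0$. It decays at infinity, so $u_1^+=0$, and it vanishes by Lemma~\ref{sign}.
\end{proof}

This completes the proof of Theorem~\ref{th2}.

\end{document}
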